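\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Av}{Av}
\newcommand*{\QG}{\mathcal G}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\cE}{\mathcal E}
\newcommand*{\cF}{\mathcal F}
\newcommand*{\cH}{\mathcal H}
\newcommand*{\cL}{\mathcal L}
\newcommand*{\ID}{\mathrm{id}}
\newcommand*{\si}{\mathrm{si}}
\newcommand*{\defeq}{\coloneqq}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\rk}[2]{\lvert#1\rangle\langle#2\rvert}

\begin{document}
\title[A short proof of the Stabilisation Theorem]{A short proof of
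  the Stabilisation Theorem\\ for square-integrable coactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Buss and Meyer showed that a countably generated Hilbert module
  with a coaction of a locally compact quantum group satisfies the
  equivariant form of Kasparov's Stabilisation Theorem exactly when
  it is square-integrable.  We give a short proof in the same
  generality.  It starts from the basic relations for the two
  multiplicative unitaries and makes no use of the dual quantum
  group, the antipode, or modular operators.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

This article simplifies the proof of the equivariant stabilisation
theorem of Alcides Buss and Ralf Meyer \cite[Theorem~6.1]{BM}.  We
begin with the case of groups, where the statement originates.

Let a locally compact group~\(G\) act compatibly on a
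\(C^*\)-algebra~\(B\) and on a countably generated Hilbert
\(B\)-module~\(\cE\).  For compact~\(G\), there is an equivariant
unitary \(\cE\oplus L^2(G,B)^\infty\cong L^2(G,B)^\infty\)
(see~\cite{Kasparov,MP}).  For non-compact~\(G\), this already fails
for the trivial representation.  Meyer~\cite{Meyer} found the exact
condition: for a dense set of vectors~\(\xi\), all the functions
\(g\mapsto\langle g\xi,\eta\rangle\) must lie in \(L^2(G,B)\).
Equivalently, the action on \(\Comp(\cE)\) must be integrable in the
sense of Marc Rieffel~\cite{Rieffel}.

Buss and Meyer extend this to a locally compact quantum
group~\(\QG\).  They replace \(L^2(G,B)\) by \(\cH=B\otimes\cL\),
where~\(\cL\) is the GNS space of the left Haar weight.  Their proof
has three steps.  First, \(\cH\) is square-integrable.  They deduce
this from the strong form of left invariance and from an equivalence
between the two regular corepresentations, which is built from the
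modular conjugations of~\(\QG\) and its dual.  Secondly, each
square-integrable vector gives an equivariant adjointable operator
\(\cE\to\cH\).  They reduce its equivariance to the case of Hilbert
spaces, which they treat with the universal dual quantum group, the
dual Haar weight, and its modular theory.  Thirdly, these operators
can be assembled into a unitary.  Here they determine the span of the
ranges of the adjoints and then refer to a polar decomposition
argument of Mingo and Phillips~\cite{MP}.

We keep this outline and replace each step by a short direct argument.
The first two steps occupy Section~\ref{sec:si}.  Let \(W\) and~\(V\)
be the left and right multiplicative unitaries.  Their product
\(Z=WV\) satisfies
\[
V_{12}Z_{13}=Z_{13}W_{23}.
\]
This one-line identity yields an equivariant positive map
\(\QG\to\Bound(\cL)\), and ordinary left invariance then shows
that~\(\cH\) is square-integrable.  For the second step, we view a
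vector of~\(\cE\) as an element of the linking algebra.  The operator
attached to it is then adjointable by construction.  After slicing
with states, its equivariance becomes the formula that defines~\(W\).

The third step is in Section~\ref{sec:stabilisation}.  We stack the
operators for a generating sequence into an equivariant
contraction~\(R\).  Positivity alone shows that \(R^*R\) has dense
range.  Summing a geometric series, we find that
\[
\eta\mapsto\bigl(R(1-R^*R)^{n/2}\eta\bigr)_{n\ge0}
\]
is an equivariant isometry, and a shift turns it into the required
unitary.

Several ingredients come from earlier work.  Lemma~\ref{lem:rank_one}
and Propositions \ref{pro:standard} and~\ref{pro:intertwiner} are
statements from~\cite{BM}; we prove all three, the lemma essentially
as it is done there.  Buss and Meyer remark that equivariance can be
verified directly, but do not carry this out.  Their article draws on
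Buss's thesis, which we have not consulted.  Linking algebras are used
in~\cite{Buss} to extend slice maps to Hilbert modules.  The identity
for~\(Z\) is Fell's absorption principle applied twice, in the
language of~\cite{BSunitaries}.  The link between generating
sequences, strict positivity, and dense range is standard
(see~\cite{MP,Lance}).  The geometric series is borrowed from the
classical shift model for a contraction whose powers tend to zero
(see~\cite{NF}), and the final shift is the Eilenberg swindle.  The
closest precedent for our third step is the proof of the
non-equivariant theorem by Jens Kaad \cite[\S2]{Kaad}, who builds an
isometry from a telescoping series of resolvents.

\section{Preliminaries on quantum groups and coactions}
\label{sec:preliminaries}

This section contains the definitions needed to state the theorem and
the facts about quantum groups that we quote.  Tensor products of
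\(C^*\)-algebras are minimal, and inner products are linear on the
right.  Functionals, slice maps, and non-degenerate homomorphisms are
extended strictly to multipliers without change of notation.  We use
elementary Hilbert module theory as in~\cite{Lance}.  In particular,
\(\Bound(\cE)=\Mult(\Comp(\cE))\), and a bounded net of self-adjoint
operators on~\(\cE\) converges strictly if and only if it converges
pointwise in norm.  We write~\(\cE^\infty\) for
\(\cE\oplus\cE\oplus\dotsb\).

\subsection{The Haar weight and the multiplicative unitaries}

Let \((\QG,\Delta)\) be a reduced locally compact quantum group in the
sense of Johan Kustermans and Stefaan Vaes~\cite{KV}.  Its left Haar
weight~\(\varphi\) is non-zero and densely defined.  Let
\(\Sub(\varphi)\) be the set of positive functionals~\(\psi\)
on~\(\QG\) with \(\psi\le r\varphi\) for some \(r\in(0,1)\).  This set
is upward directed, and \(\varphi(x)=\sup_\psi\psi(x)\) for
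\(x\in\Mult(\QG)^+\).  The letter~\(\psi\) always ranges over
\(\Sub(\varphi)\).  Left invariance says that
\begin{equation}
  \label{eq:invariance}
  \varphi\bigl((\omega\otimes\ID)\Delta(x)\bigr)=\varphi(x)
\end{equation}
for all states~\(\omega\) and all \(x\in\QG^+\) with
\(\varphi(x)<\infty\).

The GNS construction represents~\(\QG\) faithfully and
non-degenerately on a Hilbert space~\(\cL\).  It comes with a linear
map~\(\Lambda\) from
\(\dom\Lambda\defeq\{y\in\Mult(\QG)\mid\varphi(y^*y)<\infty\}\) onto a
dense subspace of~\(\cL\), such that
\(\langle\Lambda(a),\Lambda(y)\rangle=\lim_\psi\psi(a^*y)\).

There are unitaries \(W\in\Mult(\QG\otimes\Comp(\cL))\) and
\(V\in\Mult(\Comp(\cL)\otimes\QG)\) with
\begin{gather}
  \label{eq:implement}
  \Delta(x)=W^*(1\otimes x)W=V(x\otimes1)V^*,\\
  \label{eq:corep}
  (\Delta\otimes\ID)(W)=W_{13}W_{23},\qquad
  (\ID\otimes\Delta)(V)=V_{12}V_{13},\\
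  \label{eq:def_W}
  (\omega\otimes\ID)(W^*)\Lambda(y)
  =\Lambda\bigl((\omega\otimes\ID)\Delta(y)\bigr)
\end{gather}
for \(x\in\QG\), \(y\in\dom\Lambda\), and vector states~\(\omega\)
(see~\cite{KV} and \cite[\S1]{KVvN}).  Equation~\eqref{eq:def_W} is
the definition of~\(W\) in sliced form.

\subsection{Slicing with the Haar weight}

For a \(C^*\)-algebra~\(D\), let \(\dom(\ID_D\otimes\varphi)^+\)
consist of those \(X\in\Mult(D\otimes\QG)^+\) for which the increasing
net \((\ID\otimes\psi)(X)\) has a strict limit in \(\Mult(D)\).  Let
\[
\dom(\ID_D\otimes\Lambda)\defeq
\{X\in\Mult(D\otimes\QG)\mid X^*X\in\dom(\ID_D\otimes\varphi)^+\}.
\]
We need two facts from the construction of these slice maps in
\cite[\S1.5]{KV} and \cite[\S3]{KVweights}.  Both belong to general
weight theory and do not involve~\(\Delta\).  First,
\(\dom(\ID_D\otimes\varphi)^+\) is a hereditary cone, so that
\(\dom(\ID_D\otimes\Lambda)\) is a left ideal.  Secondly, there is a
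linear map \(\ID\otimes\Lambda\) from this ideal to
\(\Bound(D,D\otimes\cL)\) that sends \(1\otimes a\) to
\(1\otimes\Lambda(a)\) for \(a\in\dom\Lambda\) and satisfies
\begin{equation}
  \label{eq:slice}
  (\ID\otimes\Lambda)(Y)^*\,(\ID\otimes\Lambda)(X)
  =\lim_\psi{}(\ID\otimes\psi)(Y^*X)
\end{equation}
in the strict topology.  Here \(1\otimes v\) is the operator
\(d\mapsto d\otimes v\).

\subsection{Equivariant Hilbert modules}

The following definitions are those of~\cite{BM}, which build
on~\cite{BSKK}.  We denote all coactions by~\(\delta\).

A \emph{coaction} on a \(C^*\)-algebra~\(B\) is a non-degenerate
\(^*\)-homomorphism \(\delta\colon B\to\Mult(B\otimes\QG)\) with
\((\delta\otimes\ID)\delta=(\ID\otimes\Delta)\delta\).  We write
\(\psi\star t\defeq(\ID\otimes\psi)\delta(t)\).  An element
\(t\in\Mult(B)^+\) is \emph{integrable} if the net \(\psi\star t\) has
a strict limit, which is then denoted by \(\Av(t)\).  These elements
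form a hereditary cone.  The coaction is \emph{integrable} if the
integrable elements of~\(B^+\) span a dense subspace of~\(B\).

An \emph{equivariant Hilbert \(B\)-module} is a Hilbert
\(B\)-module~\(\cE\) with a linear map
\(\delta\colon\cE\to\Bound(B\otimes\QG,\cE\otimes\QG)\) such that
\[
\delta(\xi b)=\delta(\xi)\delta(b),\qquad
\delta(\xi)^*\delta(\eta)=\delta(\langle\xi,\eta\rangle),\qquad
(\delta\otimes\ID)\delta=(\ID\otimes\Delta)\delta,
\]
and \(\delta(\cE)(B\otimes\QG)\) spans a dense subspace of
\(\cE\otimes\QG\).  Then \(\Comp(\cE)\) carries the coaction
\(\delta(\rk{\xi}{\eta})=\delta(\xi)\delta(\eta)^*\), whose extension
to \(\Bound(\cE)\) is determined by
\(\delta(t)\delta(\xi)=\delta(t\xi)\).  A vector \(\xi\in\cE\) is
\emph{square-integrable} if
\[
c_{\xi,\eta}\defeq\delta(\xi)^*(\eta\otimes1)
\in\dom(\ID_B\otimes\Lambda)\qquad\text{for all \(\eta\in\cE\).}
\]
These vectors form a linear subspace~\(\cE_\si\), and~\(\cE\) is
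\emph{square-integrable} if~\(\cE_\si\) is dense.

An adjointable operator \(T\colon\cE\to\cF\) is \emph{equivariant} if
\(\delta(T\xi)=(T\otimes1)\delta(\xi)\) for all~\(\xi\).  Then
\[
\delta(\xi)^*(T^*\otimes1)\delta(\eta)
=\delta(\langle T\xi,\eta\rangle)=\delta(\xi)^*\delta(T^*\eta),
\]
so that~\(T^*\) is equivariant by the density condition above.  Within
the adjointable operators, equivariance is also preserved by linear
combinations, products, and bounded pointwise limits, and hence by
continuous functional calculus.  A direct sum carries the coaction
that makes the inclusions of its summands equivariant.

The \emph{standard module} is \(\cH\defeq B\otimes\cL\) with the
coaction
\begin{equation}
  \label{eq:standard}
  \delta(\zeta)=(1\otimes\Sigma W)(\delta\otimes\ID_\cL)(\zeta),
\end{equation}
where \(\Sigma\colon\QG\otimes\cL\to\cL\otimes\QG\) is the flip.  For
\(\QG=C_0(G)\), this is \(L^2(G,B)\) with the diagonal action, and
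\(\Av(t)=\int_G g\cdot t\,\mathrm dg\).

\section{Square-integrable vectors and the standard module}
\label{sec:si}

Throughout this section, \(B\) is a \(C^*\)-algebra with a coaction
of~\(\QG\), and~\(\cE\) is any equivariant Hilbert \(B\)-module.

\begin{lemma}
  \label{lem:rank_one}
  A vector \(\xi\in\cE\) is square-integrable exactly when
  \(\rk{\xi}{\xi}\) is integrable.  If \(t\in\Bound(\cE)^+\) is
  integrable, then \(t\cE\subseteq\cE_\si\).
\end{lemma}

\begin{proof}
  The increasing net \(t_\psi\defeq\psi\star\rk{\xi}{\xi}\) in
  \(\Bound(\cE)^+\) satisfies
  \[
  \langle\eta,t_\psi\eta\rangle
  =(\ID\otimes\psi)(c_{\xi,\eta}^*c_{\xi,\eta}).
  \]
  So \(\xi\in\cE_\si\) if~\((t_\psi)\) converges strictly.
  Conversely, let \(\xi\in\cE_\si\).  Then
  \(\langle\eta,t_\psi\eta\rangle\) converges strictly for
  each~\(\eta\), and even in norm because we may factor
  \(\eta=\eta'b\) with \(\eta'\in\cE\), \(b\in B\).  The Uniform
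  Boundedness Principle, applied to the operators~\(t_\psi^{1/2}\),
  gives \(C\defeq\sup\norm{t_\psi}<\infty\).  For \(\psi\le\psi'\), we
  get
  \[
  \norm{(t_{\psi'}-t_\psi)\eta}^2
  \le C\norm{\langle\eta,(t_{\psi'}-t_\psi)\eta\rangle}.
  \]
  Thus~\((t_\psi)\) converges pointwise and hence strictly.

  The second assertion follows from the first because
  \(\rk{t\eta}{t\eta}\le\norm{\eta}^2\norm{t}\,t\).
\end{proof}

\begin{proposition}
  \label{pro:standard}
  The standard module~\(\cH\) is square-integrable.
\end{proposition}

\begin{proof}
  Equations \eqref{eq:implement} and~\eqref{eq:corep} give
  \(V_{12}W_{13}=W_{13}W_{23}V_{12}\) and
  \(W_{23}V_{12}V_{13}=V_{13}W_{23}\) in
  \(\Mult(\Comp(\cL)\otimes\QG\otimes\Comp(\cL))\).  So the unitary
  \(Z\defeq WV\) on \(\cL\otimes\cL\) satisfies
  \[
  V_{12}Z_{13}=W_{13}W_{23}V_{12}V_{13}=Z_{13}W_{23}.
  \]
  Using~\eqref{eq:implement} again, we get
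  \begin{equation}
    \label{eq:Z}
    W_{23}Z_{13}^*(x\otimes1\otimes1)Z_{13}W_{23}^*
    =Z_{13}^*(\Delta(x)\otimes1)Z_{13}
    \qquad\text{for \(x\in\QG\).}
  \end{equation}
  Fix a vector state~\(\omega\) on \(\Bound(\cL)\) and define a
  unital, normal, positive map
  \[
  \Phi\colon\Bound(\cL)\to\Bound(\cL),\qquad
  \Phi(x)\defeq(\omega\otimes\ID)\bigl(Z^*(x\otimes1)Z\bigr).
  \]
  By~\eqref{eq:standard}, the coaction on \(\Bound(\cH)\) maps
  \(1\otimes m\) to \(1\otimes\Sigma W(1\otimes m)W^*\Sigma^*\) for
  \(m\in\Bound(\cL)\).  Applying \(\omega\otimes\psi\otimes\ID\)
  to~\eqref{eq:Z} therefore yields
  \[
  \psi\star\bigl(1\otimes\Phi(x)\bigr)
  =1\otimes(\psi\otimes\ID)\bigl(W(1\otimes\Phi(x))W^*\bigr)
  =1\otimes\Phi\bigl((\ID\otimes\psi)\Delta(x)\bigr).
  \]

  Let \(x\in\QG^+\) with \(\varphi(x)<\infty\).  Then
  \(\norm{(\ID\otimes\psi)\Delta(x)}\le\varphi(x)\)
  by~\eqref{eq:invariance}.  A bounded increasing net of operators on
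  the Hilbert space~\(\cL\) converges strongly.  So the net above
  converges pointwise on \(B\otimes\cL\), and \(1\otimes\Phi(x)\) is
  integrable.  By Lemma~\ref{lem:rank_one},
  \(b\otimes\Phi(x)v\in\cH_\si\) for all \(b\in B\), \(v\in\cL\).
  Since~\(\varphi\) is densely defined, the closure of~\(\cH_\si\)
  contains \(b\otimes\Phi(x)v\) for all \(x\in\QG\).  Letting~\(x\)
  run through an approximate unit, we see that it contains
  \(b\otimes v\).
\end{proof}

For a group, \(\Phi(x)\) is multiplication by
\(g\mapsto\int_G x(hg^{-1})\,\mathrm d\omega(h)\).  Thus~\(\Phi\) is a
smoothed inversion, and this is all that we need of the antipode.

\begin{proposition}
  \label{pro:intertwiner}
  For each \(\xi\in\cE_\si\), there is an equivariant adjointable
  operator \(R_\xi\colon\cE\to\cH\) with
  \(R_\xi^*R_\xi=\Av(\rk{\xi}{\xi})\).
\end{proposition}

\begin{proof}
  Let \(D\defeq\Comp(\cE\oplus B)\), and let \(p,q\in\Mult(D)\) be the
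  projections onto \(\cE\) and~\(B\).  We identify \(pDp=\Comp(\cE)\),
  \(pDq=\cE\), and \(qDq=B\), so that
  \(\langle\xi,\eta\rangle=\xi^*\eta\) and
  \(\rk{\xi}{\eta}=\xi\eta^*\).  The induced coaction on~\(D\) fixes
  \(p\) and~\(q\) and restricts to the given coactions on these
  corners.

  The bounded net \(\psi\star(\xi\xi^*)\) converges pointwise
  on~\(\cE\) by Lemma~\ref{lem:rank_one} and vanishes on the
  summand~\(B\).  So it converges strictly in \(\Mult(D)\).  This
  means that \(X\defeq\delta(\xi^*)\) lies in
  \(\dom(\ID_D\otimes\Lambda)\).  Put
  \[
  R\defeq(\ID\otimes\Lambda)(X)\in\Bound(D,D\otimes\cL).
  \]
  Equation~\eqref{eq:slice} gives \(R^*R=\Av(\xi\xi^*)\) and
  \begin{equation}
    \label{eq:components}
    \bigl(1\otimes\Lambda(a)\bigr)^*R
    =\lim_\psi{}(\ID\otimes\psi)\bigl((1\otimes a^*)X\bigr)
    \qquad\text{for \(a\in\dom\Lambda\).}
  \end{equation}
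  The right hand side lies in \(q\Mult(D)p\), so that
  \(R=(q\otimes1)Rp\).  Hence~\(R\) maps \(\cE=pDq\) into
  \(\cH=qDq\otimes\cL\), and~\(R^*\) maps~\(\cH\) into~\(\cE\).  Let
  \(R_\xi\colon\cE\to\cH\) be the restriction of~\(R\).  Only its
  equivariance remains to be shown.

  For a state~\(\theta\) on~\(D\), let
  \(X_\theta\defeq(\theta\otimes\ID)(X)\in\Mult(\QG)\), and let
  \((\theta\otimes\ID)(R)\in\cL\) be the vector determined by
  \(\langle v,(\theta\otimes\ID)(R)\rangle=\theta((1\otimes v)^*R)\).
  The Schwarz inequality
  \(X_\theta^*X_\theta\le(\theta\otimes\ID)(X^*X)\) gives
  \(\varphi(X_\theta^*X_\theta)\le\theta(R^*R)<\infty\).
  Applying~\(\theta\) to~\eqref{eq:components} now shows that
  \[
  (\theta\otimes\ID)(R)=\Lambda(X_\theta).
  \]
  Let~\(\omega\) be a vector state on~\(\QG\).  Then
  \(\theta'\defeq(\theta\otimes\omega)\circ\delta\) is another state
  on~\(D\), and coassociativity gives
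  \(X_{\theta'}=(\omega\otimes\ID)\Delta(X_\theta)\).
  By~\eqref{eq:def_W},
  \begin{align*}
    (\theta\otimes\omega\otimes\ID)\bigl((\delta\otimes\ID)(R)\bigr)
    =\Lambda(X_{\theta'})
    &=(\omega\otimes\ID)(W^*)\Lambda(X_\theta)\\
    &=(\theta\otimes\omega\otimes\ID)(W_{23}^*R_{13}).
  \end{align*}
  The states \(\theta\otimes\omega\) separate the points of
  \(\Mult(D\otimes\QG)\).  Hence
  \((\delta\otimes\ID)(R)=W_{23}^*R_{13}\) as operators
  \(D\otimes\QG\to D\otimes\QG\otimes\cL\).  For \(\eta\in\cE\),
  Equation~\eqref{eq:standard} now gives
  \[
  \delta(R\eta)
  =(1\otimes\Sigma W)\,(\delta\otimes\ID)(R)\,\delta(\eta)
  =(1\otimes\Sigma)R_{13}\,\delta(\eta)
  =(R\otimes1)\delta(\eta).\qedhere
  \]
\end{proof}

For a group, \(R\) is the orbit map \(h\mapsto h\cdot\xi^*\), and the
identity \((\delta\otimes\ID)(R)=W_{23}^*R_{13}\) reads
\(g\cdot R(h)=R(gh)\).

\section{The Stabilisation Theorem}
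\label{sec:stabilisation}

We can now prove the theorem of Buss and Meyer.

\begin{theorem}
  \label{the:stabilisation}
  Let a locally compact quantum group \((\QG,\Delta)\) coact on a
  \(C^*\)-algebra~\(B\), and give \(\cH=B\otimes\cL\) the
  coaction~\eqref{eq:standard}.  For a countably generated equivariant
  Hilbert \(B\)-module~\(\cE\), the following conditions are
  equivalent:
  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item \(\cE\oplus\cH^\infty\cong\cH^\infty\) by an equivariant
    unitary;
  \item \(\cE\) admits an equivariant adjointable isometry
    into~\(\cH^\infty\);
  \item \(\cE\) is square-integrable;
  \item the coaction on \(\Comp(\cE)\) is integrable.
  \end{enumerate}
\end{theorem}

The unitary in~(1) comes from the following lemma.

\begin{lemma}
  \label{lem:absorb}
  Let \(R\colon\cE\to\cF\) be an equivariant adjointable contraction
  between equivariant Hilbert \(B\)-modules.  If \(k\defeq R^*R\) has
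  dense range, then there is an equivariant unitary
  \(\cE\oplus\cF^\infty\cong\cF^\infty\).
\end{lemma}

\begin{proof}
  The equivariant operators \(J_n\defeq R(1-k)^{n/2}\) satisfy
  \[
  \sum_{n=0}^{N-1}J_n^*J_n=\sum_{n=0}^{N-1}k(1-k)^n=1-(1-k)^N.
  \]
  The contractions \((1-k)^N\) tend to zero pointwise because
  \(\norm{(1-k)^Nk}\le1/N\) and~\(k\) has dense range.  So
  \(J\eta\defeq(J_n\eta)_{n\ge0}\) defines a map
  \(J\colon\cE\to\cF^\infty\) that preserves inner products.  On
  finite sequences it has the adjoint \((f_n)\mapsto\sum J_n^*f_n\),
  which is contractive because~\(J\) is, and thus extends
  to~\(\cF^\infty\).  Hence~\(J\) is an equivariant adjointable
  isometry.

  Let \(P\defeq JJ^*\).  Shifting the copies of \(P\cF^\infty=J\cE\)
  by one place gives an equivariant unitary
  \(\cE\oplus(\cF^\infty)^\infty\to(\cF^\infty)^\infty\), namely,
  \[
  (\eta,z_0,z_1,\dotsc)\mapsto
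  \bigl(J\eta+(1-P)z_0,\ Pz_0+(1-P)z_1,\ Pz_1+(1-P)z_2,\ \dotsc\bigr).
  \]
  Renumbering the summands identifies \((\cF^\infty)^\infty\)
  with~\(\cF^\infty\).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:stabilisation}}]
  If~(3) holds, then the operators \(\rk{\xi}{\xi}\) with
  \(\xi\in\cE_\si\) span a dense subspace of \(\Comp(\cE)\) by
  polarisation.  If~(4) holds, then the ranges of the positive
  integrable operators span a dense subspace of~\(\cE\).  So (3)
  and~(4) are equivalent by Lemma~\ref{lem:rank_one}.

  Restricting the unitary in~(1) to~\(\cE\) gives~(2).

  Assume~(2), and let \(T_n\colon\cE\to\cH\) be the components of the
  isometry.  Equivariance gives
  \(c_{T_n^*\zeta,\eta}=c_{\zeta,T_n\eta}\), so that
  \(T_n^*\cH_\si\subseteq\cE_\si\).  By
  Proposition~\ref{pro:standard}, the closure of~\(\cE_\si\) contains
  the range of each~\(T_n^*\).  Since \(\eta=\sum T_n^*T_n\eta\) for
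  all \(\eta\in\cE\), we get~(3).

  Finally, assume~(3).  Approximating each of countably many
  generators by a sequence in~\(\cE_\si\), we obtain a generating
  sequence \((\xi_n)_{n\ge1}\) in~\(\cE_\si\).  We rescale it so that
  the operators from Proposition~\ref{pro:intertwiner} satisfy
  \(\norm{R_{\xi_n}}\le2^{-n}\).  Then
  \(R\eta\defeq(R_{\xi_n}\eta)_{n\ge1}\) defines an equivariant
  adjointable contraction \(R\colon\cE\to\cH^\infty\) with
  \[
  k\defeq R^*R=\sum_{n\ge1}\Av(\rk{\xi_n}{\xi_n}).
  \]
  If~\(k\) has dense range, then~(1) follows from
  Lemma~\ref{lem:absorb} with \(\cF=\cH^\infty\).

  Suppose that it does not.  Then \(k\Comp(\cE)\) is not dense in
  \(\Comp(\cE)\), so the closure of \(\Comp(\cE)k\) is a proper left
  ideal.  Every proper closed left ideal in a \(C^*\)-algebra is
  annihilated by a state \cite[\S2.9]{Dixmier}.  So there is a
  state~\(\theta\) on \(\Comp(\cE)\) with \(\theta(k)=0\).  Choose a
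  non-zero \(\psi\in\Sub(\varphi)\).  The positive functional
  \(\theta'\defeq(\theta\otimes\psi)\circ\delta\) on \(\Comp(\cE)\) is
  non-zero because~\(\delta\) is non-degenerate.  But
  \[
  0\le\theta'(\rk{\xi_n}{\xi_n})
  =\theta(\psi\star\rk{\xi_n}{\xi_n})\le\theta(k)=0
  \qquad\text{for all~\(n\).}
  \]
  By the Cauchy--Schwarz inequality, \(\theta'\) vanishes on all
  operators \(\rk{\xi_n}{\eta}\) with \(\eta\in\cE\).  These span a
  dense subspace of \(\Comp(\cE)\) because the~\(\xi_n\)
  generate~\(\cE\) and \(\rk{\xi_nb}{\eta}=\rk{\xi_n}{\eta b^*}\).
  Hence \(\theta'=0\), a contradiction.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have derived the Stabilisation Theorem from general weight theory
and the four relations \eqref{eq:invariance}--\eqref{eq:def_W}.  The
two directions use different parts of this structure.  That
square-integrability suffices for stabilisation rests
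on~\eqref{eq:def_W}.  That it is necessary rests on the other three
relations, and only here does the right multiplicative unitary enter.

As in~\cite{BM}, the quantum group need not be regular, the coactions
need not be continuous or injective, and no countability condition is
imposed on \(\QG\) or~\(B\).  Once square-integrable generators have
been chosen, the proof gives explicit formulas for both the isometry
and the stabilising unitary.

\end{document}
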